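\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\def\E{\mathcal E}\def\A{\mathcal A}\def\cO{\mathcal O}\def\cC{\mathcal C}
\def\bC{\mathbf C}\def\bZ{\mathbf Z}\def\bH{\mathbf H}\def\bi{\mathbf i}
\def\exd{\mathrm d}\def\eb{\bar e}\def\Dom{\operatorname{Dom}}

\title{\bf Intersection Cohomology of Quantum Projective Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend noncommutative K\"ahler geometry from quantum homogeneous spaces to a class of singular varieties, and prove for them a quantum analogue of the Cheeger--Goresky--MacPherson conjecture. Starting from a polarised noncommutative K\"ahler space, we construct a K\"ahler structure on its projective cone and compute the $L^2$-cohomology. This gives $q$-deformations of all varieties obtained from a point and the irreducible flag manifolds by cones, Segre products, and Veronese embeddings. They satisfy the $L^2$ Stokes theorem. Their harmonic forms satisfy Hodge decomposition and hard Lefschetz, and have the dimensions of classical intersection cohomology. For varieties built from a point, this holds for all $q\in(0,1)$, and the Hodge--de Rham operator gives a spectral triple.
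\end{abstract}

\section{Introduction}

The calculi of Heckenberger and Kolb \cite{HK} show that the de Rham complex of an irreducible flag manifold survives $q$-deformation. In \cite{OB1}, \'O Buachalla described the first-order calculus of quantum projective space by means of quantum principal bundles, as a first step towards its complex and K\"ahler geometry. Much of that geometry is now in place. Noncommutative K\"ahler structures and their Hodge theory were introduced in \cite{OB2}, and Matassa \cite{Ma} constructed them on all irreducible quantum flag manifolds. Dolbeault--Dirac spectral triples were obtained for quantum projective space in \cite{DD,DOS1}. Recently, Tanisaki \cite{Ta} computed the Dolbeault cohomology of the homogeneous vector bundles.

These results depend on homogeneity, since it is the Peter--Weyl decomposition that reduces their analysis to finite dimensions. The wider aim of the subject, formulated for example by Beggs and Smith \cite{BS}, is a complex differential geometry for noncommutative projective varieties. Singular varieties are a demanding test of such a theory. Classically, their ordinary cohomology violates Poincar\'e duality, and must be replaced by intersection cohomology $IH^\bullet$. Cheeger, Goresky, and MacPherson \cite{CGM} conjectured that $IH^\bullet$ is computed by square integrable harmonic forms, which should also account for its Hodge decomposition and hard Lefschetz property. Spectral triples are known on some quantum orbifolds \cite{DL}, but for orbifolds the two cohomologies agree. To our knowledge, intersection cohomology has not previously been recovered from the Hodge theory of a $q$-deformed variety.

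In this paper we do so for an infinite class of varieties, whose singular strata can be nested to any depth. The input is a K\"ahler space with a circle bundle whose curvature is the K\"ahler form, modelled on the sphere bundle of \cite{OB1}. From it we build a projective cone, which is again a space of the same kind. Our main analytic result, Theorem \ref{thm:cone}, shows that the $L^2$ Stokes theorem, compactness of the resolvent, and the Hodge and Lefschetz decompositions pass from a space to its cone. No quantum group symmetry is assumed. Iterating the construction from a point gives the quantum projective spaces. Allowing products and Veronese embeddings gives singular varieties, and Theorem \ref{thm:main} shows that their harmonic forms have the dimensions of $IH^\bullet$. We also allow irreducible quantum flag manifolds as building blocks. In that case $q$ is taken close to $1$, and we do not prove compactness of the resolvent. General quantum Schubert varieties remain out of reach.

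Several of our tools have earlier sources. On functions, the cone is a version of Hong and Szyma\'nski's quantum double suspension \cite{HS}. Chu, Ho, and Zumino \cite{CHZ} realised the exterior derivative of quantum projective space as a commutator with a one-form whose square is the K\"ahler form. Our polarisations are a variant of the horizontal calculi on circle bundles studied by \'Ca\'ci\'c \cite{Ca}. The passage from a cone to its link follows Cheeger \cite{Ch}. What makes that passage possible here is an exact Cartan model for the quantum cone, in which the radial variable is discrete.

\bigskip

Section 2 contains definitions and some facts about Hilbert complexes. Section 3 treats products and flag manifolds. The cone is constructed in Section 4, and its Cartan model in Section 5. In Section 6 we compute its $L^2$-cohomology, and in Section 7 we compare the answer with intersection cohomology.

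\section{Preliminaries on K\"ahler Structures and Hilbert Complexes}

Throughout, $q\in(0,1)$ and $\bi=\sqrt{-1}$. We write $|\alpha|$ for the total degree of a form $\alpha$.

\begin{defn}\label{def:pol}
A \emph{polarised K\"ahler space} $Y$ of dimension $n$ and modulus $q$ consists of the following data.
\begin{enumerate}
\item A unital algebra $\E=\bigoplus\E_k^{(a,b)}$, graded by a \emph{charge} $k\in\bZ$ and a bidegree $0\le a,b\le n$. It has a conjugate-linear involution sending $\E_k^{(a,b)}$ to $\E_{-k}^{(b,a)}$, with $(\alpha\beta)^*=(-1)^{|\alpha||\beta|}\beta^*\alpha^*$.
\item A charge-preserving map $\nabla=\partial+\bar\partial$, with components of bidegree $(1,0)$ and $(0,1)$, which commutes with $*$ and satisfies
\begin{align}\label{leib}
\nabla(\alpha\beta)=q^{l/2}(\nabla\alpha)\beta+(-1)^{|\alpha|}q^{-k/2}\alpha\nabla\beta,&&(\alpha\in\E_k,\ \beta\in\E_l).
\end{align}
\item A central form $\kappa=\kappa^*\in\E_0^{(1,1)}$ with $\nabla\kappa=0$ and
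\begin{align}\label{curv}
\nabla^2\alpha=\bi(q^k-q^{-k})\kappa\alpha,&&(\alpha\in\E_k).
\end{align}
\item A graded $\nabla$-stable $*$-ideal $\A\subseteq\E$ of \emph{test forms}, and a real functional $\int$ on $\A_0^{(n,n)}$ which vanishes on $\nabla\A_0^{2n-1}$.
\end{enumerate}
For $L\alpha=\kappa\alpha$, we require $L^{n-p}:\A^p\to\A^{2n-p}$ to be bijective for $p\le n$. A form of degree $p\le n$ is \emph{primitive} if $L^{n-p+1}$ kills it. For non-zero primitive $\alpha\in\A_k^{(a,b)}$, with $p=a+b$, we require the \emph{Hodge--Riemann relation}
\begin{align}\label{HR}
\epsilon_{ab}\int\alpha^*\alpha\,\kappa^{n-p}>0,&&\epsilon_{ab}=(-1)^{p(p+1)/2}\,\bi^{a-b}.
\end{align}
\end{defn}

Classically, $\E_k$ corresponds to the $\cO(k)$-valued forms on a smooth dense open subset, and $\A_k$ to those of compact support. In charge zero we write $\exd$ for $\nabla$. There we have the axioms of a positive definite K\"ahler structure \cite{OB2}, adapted to a non-unital algebra.

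The bijectivity condition gives the usual Lefschetz decomposition of $\A$. As in \cite{OB2}, we define the Hodge map, for primitive $\alpha$ of bidegree $(a,b)$, by
\[
\star L^j\alpha=\epsilon_{ab}\frac{j!}{(n-p-j)!}L^{n-p-j}\alpha.
\]
Then $\langle\alpha,\beta\rangle=\int\alpha^*\star\beta$ is an inner product on $\A_k^p$. Different charges and degrees are declared orthogonal. The map $\star$ is unitary, and $L$ is bounded and generates, with its adjoint $L^\dagger$, a representation of $\mathfrak{sl}_2$. Applying (\ref{leib}) to $\alpha^*\star\beta$ shows that $\nabla$ has the formal adjoint $\nabla^\dagger=-\star\nabla\star$.

We always assume that $Y$ comes with \emph{homogeneous coordinates}. These are finitely many $x_i\in\E_1^{(0,0)}$, with $\bar\partial x_i=0$ and $\sum_ix_ix_i^*=1$, such that $x_i$, $x_i^*$, $\nabla x_i$, and $\nabla x_i^*$ act boundedly on $\A$ by left multiplication. They generate the \emph{homogeneous coordinate ring} $R(Y)$. The elements $x_ix_j^*$ and $x_i^*x_j$ generate the \emph{coordinate algebra} $\cO(Y)$.

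\subsection{Regular Operators}

Let $V$ be a graded inner product space, and $\nabla:V\to V$ a map of degree one with a formal adjoint $\nabla^\dagger:V\to V$. Assume that $\nabla^2$ is bounded. We write $\nabla_{\min}$ for the closure of $\nabla$, and $\nabla_{\max}$ for the Hilbert space adjoint of $\nabla^\dagger$. Each of them preserves its own domain. We call $\nabla$ \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] We have $\nabla_{\min}=\nabla_{\max}$. This closed operator is again denoted by $\nabla$.
\item[(R2)] We have $\langle x_\nu,y_\nu\rangle\to0$ whenever $x_\nu$ is weakly null and bounded in the graph norm of $\nabla$, and $y_\nu$ is bounded in the graph norm of $\nabla^*$.
\end{enumerate}
Condition (R1) is the $L^2$ Stokes theorem, and (R2) is an abstract div--curl lemma. If $\nabla^2=0$, then $\nabla+\nabla^*$ is self-adjoint on $\Dom\nabla\cap\Dom\nabla^*$, as for any Hilbert complex \cite{BL}.

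In the next lemma, bounded perturbations and their adjoints are assumed to preserve $V$, as are the Gram operators relating two inner products.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item Regularity is unaffected by bounded perturbations, and by passing to an equivalent inner product. A finite direct sum is regular exactly when its summands are.
\item Suppose that $\nabla^2=0$ and that {\rm(R1)} holds. Then {\rm(R2)} is equivalent to compactness of the resolvent of $\nabla+\nabla^*$. It is also equivalent to the existence of compact operators $K,Q$ with $\nabla K+K\nabla=1-Q$ on $\Dom\nabla$.
\item If $\nabla_1$ and $\nabla_2$ are regular, then so is $\nabla_1\otimes1+1\otimes\nabla_2$ on the graded tensor product.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is immediate from the definitions. For part 2, taking $y_\nu=x_\nu$ in (R2) gives compactness of the resolvent. Given this, we can take $Q$ to be the harmonic projection, and $K$ to be $\nabla^*$ composed with the partial inverse of the Laplacian. Given $K$ and $Q$, condition (R2) follows from
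\[
\langle x_\nu,y_\nu\rangle=\langle Kx_\nu,\nabla^*y_\nu\rangle+\langle K\nabla x_\nu+Qx_\nu,y_\nu\rangle.
\]

For part 3, suppose first that $\nabla_i^2=0$. The eigenspaces of the two Laplacians are finite-dimensional, and lie in the minimal domains of $\nabla_i$ and $\nabla_i^\dagger$. Hence their tensor products lie in the minimal domains of the product operator $\nabla$ and of $\nabla^\dagger$, and are invariant under both. The corresponding projections therefore commute with $\nabla_{\max}$, which gives (R1). The eigenvalues add, which gives (R2).

In general, $(x,y)\mapsto(\nabla_ix-\nabla_i^2y,\ x-\nabla_iy)$ has square zero, and is a bounded perturbation of $\nabla_i\oplus(-\nabla_i)$. The tensor product of these two complexes is regular. Up to a bounded perturbation, it has $\nabla$ as a direct summand.
\end{proof}

We call $Y$ \emph{regular} if $\nabla$ is regular on every $\A_k$. We write $D=\exd+\exd^*$ for the Hodge--de Rham operator on the completion of $\A_0$, and $\bH(Y)=\ker D$ for the harmonic forms. For regular $Y$, this space is finite-dimensional and isomorphic to the cohomology $H(Y)$ of $\Dom\exd$.

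We say that $Y$ has the \emph{Hodge property} if $\bH(Y)$ is a bigraded subspace which is stable under $L$ and $L^\dagger$. Hard Lefschetz, Poincar\'e duality, and the Hodge--Riemann relations for $\bH(Y)$ then follow by restriction from the Hilbert space.

\section{Segre Products and Quantum Flag Manifolds as Polarised K\"ahler Spaces}

The \emph{point} is given by $\E=\A=\bC[y,y^{-1}]$, for $y$ a unitary of charge one, with $\nabla=0$, $\kappa=0$, and $\int1=1$. It is regular and has the Hodge property, for any modulus.

The $d$-th \emph{Veronese embedding} of $Y$ has $\E_{dk}$ as its forms of charge $k$, and the words of length $d$ in the $x_i$ as its coordinates. Its modulus is $q^d$. It clearly inherits regularity and the Hodge property.

For $Y,Y'$ of the same modulus, the \emph{Segre product} $Y\times Y'$ is the subalgebra $\bigoplus_k\E_k\otimes\E'_k$ of the graded tensor product. We equip it with the operator $\nabla\otimes1+1\otimes\nabla'$, the form $\kappa+\kappa'$, the test forms $\A_k\otimes\A_k'$, the product integral, and the coordinates $x_i\otimes x_j'$.

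\begin{prop}\label{prop:prod}
The Segre product is a polarised K\"ahler space. If both factors are regular with the Hodge property, then so is the product, and $\bH(Y\times Y')=\bH(Y)\otimes\bH(Y')$.
\end{prop}

\begin{proof}
The algebraic axioms and the vanishing of $\int\exd$ are immediate. For the remaining axioms, it suffices to consider the tensor product of the Lefschetz strings of two primitive forms. On this space, $L$ and the pairing $\int\alpha^*\beta$ depend only on the dimensions, and on the bidegrees and norms of the two forms. They therefore agree with their counterparts in the exterior algebra of an orthogonal sum of two Hermitian vector spaces. This gives the Lefschetz isomorphisms and (\ref{HR}), and shows that the inner product is the tensor product one. The rest follows from Lemma \ref{lem:reg} and its proof.
\end{proof}

Now let $B=\bC_q[G/L]$ be an irreducible quantum flag manifold, with crossed node $x$. We normalise the deformation parameter so that $K_xE_xK_x^{-1}=q^2E_x$, and take $\Delta E_x=E_x\otimes K_x+1\otimes E_x$. We recall the following facts about its calculus $\Omega$.
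\begin{enumerate}
\item[(a)] Under Takeuchi's equivalence, $\Omega$ is the cotensor product, over $\bC_q[L]$, of $\bC_q[G]$ with a finite-dimensional algebra $\Lambda$. It is a $*$-subalgebra of $\bC_q[G]\otimes\Lambda$. The tangent spaces of the two summands of $\Omega^1$ are the irreducible $U_q(\mathfrak l)$-modules generated by $E_x$ and $F_x$ \cite{HK,HK2,OB2}.
\item[(b)] For $q$ in an open interval around $1$, the coinvariant two-forms are spanned by a positive definite K\"ahler form $\kappa$. The integral defined by the Haar state vanishes on exact forms \cite{Ma,DOS2,OB2}.
\end{enumerate}

\begin{prop}\label{prop:flag}
For $q$ as in {\rm(b)}, the calculus $\Omega$ is the charge zero part of a polarised K\"ahler space of modulus $q$ with $\A=\E$.
\end{prop}

\begin{proof}
Let $\E$ be the cotensor product in (a), taken over the semisimple part $L^s$ of $L$. Grade it by the total weight, so that $K_x$ acts on $P_k=\E_k^{(0,0)}$ by $q^k$. The matrix coefficients of the highest weight vector of the $x$-th fundamental module give elements $x_i\in P_1$ with $\sum x_ix_i^*=1$. The dual module gives such elements in $P_{-1}$. So the grading is strong, and $\E_k=\Omega\otimes_BP_k$. The Lefschetz isomorphisms and (\ref{HR}) hold for $\Lambda$, and hence for $\E$, since the Haar state is faithful. All left multiplications are bounded.

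For $p\in P_k$, the vector $E_x\triangleright p$ is killed by the $F_i$ with $i\ne x$, and has the same $\mathfrak l^s$-weight as $E_x$. Hence $E_x\mapsto q^{-k/2}E_x\triangleright p$ extends to a $U_q(\mathfrak l^s)$-map from the tangent space to $\bC_q[G]$. This is an element $\nabla'p\in\E_k^1$. Put $\nabla p=\nabla'p+(\nabla'(p^*))^*$. This covariant map extends $\exd$, and satisfies (\ref{leib}) by the formula for $\Delta E_x$. We extend it by
\begin{align*}
\nabla(\omega p)=q^{k/2}(\exd\omega)p+(-1)^{|\omega|}\omega\nabla p,&&(\omega\in\Omega,\ p\in P_k).
\end{align*}
Then $\nabla^2$ is covariant and left $\Omega$-linear. By (b), it acts on $\E_k$ as $f(k)\kappa$, for a scalar $f(k)$.

Rule (\ref{leib}) holds whenever $\beta$ has degree zero. Applying $\nabla$ to it for $\beta=b\in B$, and using $\nabla^2(\alpha b)=(\nabla^2\alpha)b$, gives it for $\beta=\exd b$. These elements generate $\E$, so (\ref{leib}) holds in general. Checking on generators then shows that $\nabla$ commutes with $*$.

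Applying (\ref{leib}) twice gives $f(k+l)=q^lf(k)+q^{-k}f(l)$. By symmetry in $k$ and $l$, we get $f(k)=\bi c(q^k-q^{-k})$ for a constant $c$. The $x_i$ are killed by $E_x$ but not by $F_x$, so the forms $\nabla x_i$ are non-zero and of one pure type. Passing to the opposite complex structure if necessary, we take this type to be $(1,0)$. Integrating $\nabla(x_i^*\nabla x_i)\kappa^{n-1}$ gives
\[
-\bi\int(\nabla x_i)^*(\nabla x_i)\kappa^{n-1}=c(q^{-1}-q)\int x_i^*x_i\,\kappa^n.
\]
So $c>0$ by (\ref{HR}), and rescaling $\kappa$ gives (\ref{curv}).
\end{proof}

\section{A K\"ahler Structure for the Quantum Projective Cone}

In this section and the next two, $Y$ is a polarised K\"ahler space of dimension $n-1$, with coordinates $y_i$, $i\geq1$. We will construct its cone $X$, of dimension $n$.

Adjoin to $\E$ a $(1,0)$-form $e$ of charge one, and its conjugate $\eb=e^*$, with the relations
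\begin{align}\label{rels}
e\alpha=(-q)^{|\alpha|}\alpha e,\qquad \eb\alpha=(-q)^{-|\alpha|}\alpha\eb,\qquad e^2=\eb^2=0,\qquad \eb e+q^{-2}e\eb=\bi\kappa.
\end{align}
The overlaps $\eb ee$ and $\eb\eb e$ resolve because $e\kappa=q^2\kappa e$ and $\eb\kappa=q^{-2}\kappa\eb$. The overlap $\eb e\alpha$ resolves because $\kappa$ is central. Hence the resulting algebra $\E\langle e,\eb\rangle$ is a free left $\E$-module on the words $w=1,e,\eb,e\eb$.

The relations are compatible with extending $\nabla$ by (\ref{leib}) and $\nabla e=\nabla\eb=0$. Checking on the four words, we find
\begin{align}\label{curv2}
\nabla^2\omega=\bi(q^j\kappa\omega-q^{-j}\omega\kappa),&&(\omega\in\E\langle e,\eb\rangle\text{ of charge }j).
\end{align}

Let $\mathcal M$ be the algebra of matrices, indexed by the integers $m,l\ge0$, which are supported on finitely many diagonals. The matrix unit $E_{ml}$ is given charge $m-l$. We put
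\[
r=\sum_{m\ge0}q^mE_{mm},\qquad Z=\sum_{m\ge1}z_mE_{m,m-1},\qquad z_m=\sqrt{q^{-2m}-1}.
\]
Then $rAr^{-1}=q^sA$, for $A$ of charge $s$, and
\begin{align}\label{ZZ}
ZZ^*=r^{-2}-1,&&Z^*Z=q^{-2}r^{-2}-1.
\end{align}
The matrix $r$ plays the role of the distance to the vertex.

\begin{defn}
The \emph{projective cone} $X$ over $Y$ has algebra of forms $\mathcal M\otimes\E\langle e,\eb\rangle$, graded by total charge. Its test forms $\A(X)$ are the finite sums of elements $E_{ml}\alpha w$, with $\alpha\in\A$. We set
\[
\Theta=Z\eb-Z^*e,\qquad \delta(A\omega)=r^{-1/2}Ar^{-1/2}\,\nabla\omega,\qquad u=\bi(q^{-2}-1)e\eb.
\]
For $x$ of charge $k$, we define
\[
\nabla_Xx=\delta x+q^{k/2}\Theta x-(-1)^{|x|}q^{-k/2}x\Theta.
\]
The K\"ahler form, integral, and coordinates are
\[
\kappa_X=\kappa+u,\qquad\int_XA\alpha u=\operatorname{Tr}(r^{2n}A)\int_Y\alpha,\qquad x_0=rZ,\qquad x_i=ry_i.
\]
Here $\int_Y$ is taken to vanish in non-zero charge.
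\end{defn}

\begin{thm}\label{thm:kahler}
The cone $X$ is a polarised K\"ahler space of dimension $n$ and modulus $q$. Moreover,
\begin{align}\label{norm}
\Big\|\sum E_{ml}\,\alpha_{mlw}\,w\Big\|^2\asymp\sum q^{2nl}\|\alpha_{mlw}\|^2,
\end{align}
where $\asymp$ denotes two-sided bounds with constants depending only on $n$ and $q$.
\end{thm}

\begin{proof}
We begin with the algebraic axioms. Both $\delta$ and the twisted commutator with $\Theta$ satisfy (\ref{leib}), and both commute with $*$, since $\Theta^*=-\Theta$. They anticommute, because $\Theta$ has charge zero and $\delta\Theta=0$. From (\ref{rels}), (\ref{curv2}), and (\ref{ZZ}) we get
\[
\delta^2x=\bi(q^kr^{-2}\kappa x-q^{-k}xr^{-2}\kappa),\qquad\Theta^2=\bi\kappa_X-\bi r^{-2}\kappa.
\]
The form $\kappa_X=-\bi(e\eb+\eb e)$ is real and central, and is killed by $\delta$. Hence it is closed, and (\ref{curv}) holds.

Next we show that $\int_X\exd x=0$, for $x$ a test form of degree $2n-1$. If $x=A\alpha u$, then $\kappa\alpha=0$ for degree reasons. So $\exd x=\delta x$, which has integral zero. If $x=A\alpha e$, then $\alpha$ has top degree, and
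\[
\exd x=(AZ-q^{-2n}ZA)\,\alpha e\eb.
\]
This has integral zero because $Zr^{2n}=q^{-2n}r^{2n}Z$. The case $x=A\alpha\eb$ follows by conjugation.

For the Lefschetz axioms, put $[j]=1+q^2+\dots+q^{2j-2}$. The relations give
\begin{gather*}
u^2=(q^2-1)\kappa u,\qquad\kappa_Xu=q^2\kappa u,\qquad\kappa_Xe=q^2\kappa e,\qquad\kappa_X\eb=\kappa\eb,\\
\kappa_X^j=\kappa^j+[j]\kappa^{j-1}u.
\end{gather*}
Let $\alpha\neq0$ be a primitive test form on $Y$, of pure charge and bidegree $(a,b)$. Put $p=a+b$, $s=n-1-p$, and $\lambda=q^{-2s}[s]$. The span of the forms $\kappa^j\alpha w$ has dimension $4(s+1)$. By the formulae above, the following forms $\beta$ are primitive for $\kappa_X$, the last being omitted if $s=0$. In each case $\beta^*\beta\kappa_X^{n-|\beta|}$ is a multiple of $\alpha^*\alpha\kappa^su$, and we list the multiple up to a positive factor.
\[
\begin{array}{c|cccc}
\beta&\alpha&\alpha e&\alpha\eb&\alpha(\kappa-\lambda u)\\\hline
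\text{length of its Lefschetz string}&s+2&s+1&s+1&s\\
\text{multiple}&1&(-1)^p\bi&(-1)^{p+1}\bi&-1
\end{array}
\]
To obtain the last entry, write one factor $\kappa-\lambda u$ as $\kappa_X-(1+\lambda)u$, and use $\kappa_X^s\beta=0$. The multiple is then $-(1+\lambda)(1+\lambda(1-q^2))q^{2s-2}$.

In each column, the product of the listed multiple with the constant $\epsilon$ belonging to $\beta$ equals $\epsilon_{ab}$. The last members of the strings are non-zero and have distinct bidegrees, so the strings are independent. By counting, they form a basis of the span. This gives the Lefschetz isomorphisms.

If $\alpha,\alpha'$ are orthogonal primitive forms of pure charge and bidegree, then all the integrals $\int_Y\alpha^*\alpha'\kappa^j$ vanish. Also $\operatorname{Tr}(r^{2n}E_{ml}^*E_{m'l'})=q^{2nl}\delta_{mm'}\delta_{ll'}$. Together with the table, this gives (\ref{HR}). It also gives (\ref{norm}), since only finitely many Gram matrices occur, one for each $(a,b)$.

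Finally, $x_0x_0^*=1-r^2$, so $\sum x_ix_i^*=1$. With $c=q^{-1/2}(1-q^2)$, we have
\begin{align}\label{dx}
\nabla_Xx_0=-c\,re,&&\nabla_Xx_i=\nabla y_i+c\,rZ^*y_ie.
\end{align}
These are $(1,0)$-forms. The matrices $r$, $rZ$, and $rZ^*$ are bounded on $\ell^2$, so the required bounds follow from (\ref{norm}).
\end{proof}

We have $x_ix_0=qx_0x_i$, and the subspaces $x_0^ar^bR(Y)_b$ are independent. So $R(X)$ is a skew polynomial ring in $x_0$ over $R(Y)$, deforming the coordinate ring of a classical cone.

\begin{eg}
Let us take the cone $N-1$ times, starting from a point. Define a matrix $U$ inductively by
\[
U_{\rm point}=(y^*),\qquad U_X=(1\oplus U_Y)\left(\begin{pmatrix}x_0^*&-qr\\r&x_0\end{pmatrix}\oplus1\right).
\]
In charge zero we lose nothing by setting $y=1$. Then $U$ defines the standard representation $\pi$ of $\bC_q[SU_N]$ attached to the open cell of $\bC P^{N-1}$, which is faithful on $\bC_q[\bC P^{N-1}]$ \cite{HS}. The first column of $U$ consists of the $x_i^*$.

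Number the rows and columns from $0$, and let $e_1,\dots,e_{N-1}$ be the adjoined forms, latest first. Then (\ref{dx}) gives $\nabla x_i^*=q^{-1}c\sum_{k\ge1}U_{ik}\eb_k$. Hence $\exd(x_i^*x_j)$ is given by the formulae of \cite[\S7]{OB1}, up to rescaling the frame and exchanging the names of the two summands.

The resulting map of first-order calculi is injective. Indeed, if a one-form has coefficients $a_k$ in the kernel of $\pi$, then a positive combination of the $a_ka_k^*$ is coinvariant, and so vanishes. Thus we recover quantum projective space with its Heckenberger--Kolb first-order calculus.
\end{eg}

\section{A Cartan Model for the Cone}

We now separate the radial variables from those of $Y$. Let $S$ be the span of the elements $E_{ml}w$. For $\alpha\in\A_j^p$ and $\phi\in S$, we write
\[
\alpha\otimes\phi=r^{-p}\alpha\phi,
\]
and call $j$ the \emph{weight} of this form. By (\ref{norm}),
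\begin{align}\label{norm2}
\|\alpha\otimes E_{ml}w\|\asymp q^{nl-pm}\|\alpha\|.
\end{align}
Fix the total charge $k$, so that $\phi$ has charge $k-j$, and put $t=q^{k/2}$. For finite matrices $A,A'$, we define operators $\exd_S$ and $\iota$ on $S$ by $\iota A=0$, $\exd_S(Ae\eb)=0$, and
\begin{align*}
\exd_SA&=(tZA-t^{-1}AZ)\eb-(tZ^*A-t^{-1}AZ^*)e,\\
\exd_S(Ae+A'\eb)&=\big(t^{-1}AZ-tZ^*A'-q^{-2}(tZA-t^{-1}A'Z^*)\big)e\eb,\\
\iota(Ae+A'\eb)&=r^2(tZA-t^{-1}A'Z^*),\\
\iota(Ae\eb)&=r^2(tZA\eb+q^2t^{-1}AZ^*e).
\end{align*}

\begin{lem}\label{lem:cartan}
The operator $\nabla_X$ preserves the weight, and
\begin{align}\label{model}
\nabla_X(\alpha\otimes\phi)=q^{(k-j)/2}\,\nabla\alpha\otimes\phi+(-1)^p\big(\alpha\otimes\exd_S\phi+\bi\kappa\alpha\otimes\iota\phi\big).
\end{align}
Moreover, $\iota^2=0$, and on elements of $S$ of charge $k-j$ we have
\begin{align}\label{cartan}
\exd_S\iota+\iota\exd_S=q^k(q^{-2j}-1)+(q^k-q^{-k})\mu.
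\end{align}
Here $\mu$ is left multiplication by $r^2$ for $w=1,\eb$, and by $q^2r^2$ for $w=e,e\eb$.
\end{lem}

\begin{proof}
The first term of (\ref{model}) is $\delta(\alpha\otimes\phi)$. The other two follow from the identities
\[
\Theta\,r^{-p}\alpha=(-1)^pr^{-p}\alpha\,\Theta,\qquad t\Theta\phi-(-1)^{|\phi|}t^{-1}\phi\Theta=\exd_S\phi+\bi r^{-2}\kappa\,\iota\phi,
\]
both of which come from (\ref{rels}) and $rZ=qZr$. The relation $rZ=qZr$ also gives $\iota^2=0$.

On expanding $(\exd_S\iota+\iota\exd_S)(Aw)$, all terms cancel except the following multiples of $w$:
\begin{align*}
w=1:&\quad r^2(t^{-2}AZZ^*-t^2ZZ^*A),&w=e:&\quad q^2r^2(t^{-2}AZZ^*-t^2Z^*ZA),\\
w=\eb:&\quad r^2(t^{-2}AZ^*Z-t^2ZZ^*A),&w=e\eb:&\quad q^2r^2(t^{-2}AZ^*Z-t^2Z^*ZA).
\end{align*}
By (\ref{ZZ}), each of these equals $t^{-2}(q^{2(k-j)}-\mu)A-t^2(1-\mu)A$. This is (\ref{cartan}).
\end{proof}

For $j=k=0$ the model can be made completely explicit. We define the \emph{link complex} $W^p=\A_0^p\oplus\A_0^{p-1}\eta$, with $\eta$ a formal symbol, by
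\[
\exd_W(\alpha+\beta\eta)=\exd\alpha+(-1)^{p-1}\bi\kappa\beta+(\exd\beta)\eta.
\]
The \emph{telescope} $T$ is the tensor product of $W$ with the finitely supported cochains of a half-line, whose vertices are $v_m$, $m\ge0$, and whose edges are $\varepsilon_m$, $m\ge1$. Thus, with $\varepsilon_0=0$, we have for $\gamma\in W^p$
\[
\exd_T(\gamma v_m)=(\exd_W\gamma)v_m+(-1)^p\gamma(\varepsilon_{m+1}-\varepsilon_m),\qquad\exd_T(\gamma\varepsilon_m)=(\exd_W\gamma)\varepsilon_m.
\]
We make the summands orthogonal, with norms
\[
\|\gamma v_m\|=q^{m(n-p)}\|\gamma\|,\qquad\|\gamma\varepsilon_m\|=q^{m(n-p-1)}\|\gamma\|.
\]
Let $T_0\subseteq T$ be the subcomplex whose coefficient at $v_0$ lies in $\A_0$.

\begin{lem}\label{lem:tel}
The test forms on $X$ of charge zero and weight zero form a complex isomorphic to $T_0$, with an equivalent norm.
\end{lem}

\begin{proof}
The charge zero part of $S$ has a basis consisting of the $E_{mm}$, for $m\ge0$, together with the following elements, for $m\ge1$:
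\[
\xi_m=z_m(E_{m,m-1}\eb+E_{m-1,m}e),\quad\eta_m=q^{-2m}z_m^{-1}E_{m-1,m}e,\quad\zeta_m=q^{-2m}E_{m-1,m-1}e\eb.
\]
With $\xi_0=0$, the non-zero values of the two operators on this basis are
\[
\exd_SE_{mm}=\xi_{m+1}-\xi_m,\qquad\exd_S\eta_m=\zeta_m-\zeta_{m+1},\qquad\iota\eta_m=E_{mm},\qquad\iota\zeta_m=\xi_m.
\]
So, by (\ref{model}), an isomorphism of complexes is given by
\[
(\alpha+\beta\eta)v_m\mapsto\alpha\otimes E_{mm}+\beta\otimes\eta_m,\qquad(\alpha+\beta\eta)\varepsilon_m\mapsto\alpha\otimes\xi_m+\beta\otimes\zeta_m.
\]
The norms are equivalent by (\ref{norm2}), since $z_m\asymp q^{-m}$ for $m\geq1$.
\end{proof}

\section{The $L^2$-Cohomology of the Cone}

Throughout this section we assume that $Y$ is regular. Constants may now depend on the total charge $k$.

We call a triple $(m,l,w)$ a \emph{site}, of \emph{height} $H=\max(m,l)$. There are finitely many sites of each height. For the norm on the right of (\ref{norm}), the space $\A_k(X)$ is an orthogonal sum, over the sites, of rescaled copies of the spaces $\A_j$.

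We say that an operator is $O(q^{cH})$ if it changes the height by at most one, and its norm on forms of height $H$ is at most a constant times $q^{cH}$. The operator $\delta$ acts in each site as a non-zero multiple of $\nabla$, while $\nabla_X-\delta$ is $O(q^{-H})$. The telescope has the same structure, with sites $v_m$ and $\varepsilon_m$ of height $m$. Note that $W$ is regular, because $\exd_W$ is a bounded perturbation of $\exd\oplus\exd$.

\begin{lem}\label{lem:cut}
Suppose that $x$ lies in the maximal domain of $\nabla_X$, or of $\exd_T$, and that $q^{-H}x$ is square integrable. Then $x$ lies in the minimal domain.
\end{lem}

\begin{proof}
Testing against forms in one site shows that each component of $x$ lies in the maximal domain for that site. By (R1) it lies in the minimal domain. Hence the truncation of $x$ to heights at most $N$ lies in the minimal domain. The commutator of the truncation with the differential is $O(q^{-H})$, and is supported on heights $N$ and $N+1$. So the truncations converge to $x$ in the graph norm.
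\end{proof}

\begin{prop}\label{prop:nonzero}
For every $k$, the operator $\nabla_X$ is regular on the sum of all the non-zero weight spaces of $\A_k(X)$.
\end{prop}

\begin{proof}
For $j\ne0$, put $c_j=q^k(q^{-2j}-1)$, and define
\[
h(\alpha\otimes\phi)=(-1)^{|\alpha|}c_j^{-1}\alpha\otimes\iota\phi,\qquad\rho=(q^k-q^{-k})c_j^{-1}\mu.
\]
Lemma \ref{lem:cartan} gives
\begin{align}\label{homotopy}
\nabla_Xh+h\nabla_X=1+\rho.
\end{align}
At a site of weight $j$, the difference $l-m-j$ is bounded. If $j<0$, then $|c_j|$ is bounded below and $H-m$ is bounded. If $j>0$, then $q^{2j}|c_j|$ is bounded below and $H-m-j$ is bounded. In both cases $q^{2m}/|c_j|$ is at most a constant times $q^{2H}$. Hence $h$ is $O(q^H)$ and $\rho$ is $O(q^{2H})$, uniformly in $j$.

By duality, $h$ preserves the maximal domain and (\ref{homotopy}) holds there. So $\rho$ preserves it too. For $x$ in this domain, Lemma \ref{lem:cut} puts $hx$, $h\nabla_Xx$, and $\rho x$ in the minimal domain. The same is then true of $\nabla_Xhx$, and hence of $x$. This proves (R1).

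Now take sequences $x_\nu,y_\nu$ as in (R2). Let $\chi$ be the function of the height which is $0$ up to $N$, is $1$ from $2N$ onwards, and is linear in between. Then $\langle(1-\chi)x_\nu,y_\nu\rangle\to0$, by (R2) for finitely many sites. On the other hand, (\ref{homotopy}) gives
\[
\langle\chi x_\nu,y_\nu\rangle=\langle h\chi x_\nu,\nabla_X^*y_\nu\rangle+\big\langle h\chi\nabla_Xx_\nu+h[\nabla_X,\chi]x_\nu-\rho\chi x_\nu,\ y_\nu\big\rangle.
\]
Since $\delta$ commutes with $\chi$, the right side is bounded by a constant times $q^N+1/N$, uniformly in $\nu$. Letting $N\to\infty$ proves (R2).
\end{proof}

\begin{prop}\label{prop:tel}
The telescope is regular. Evaluation at $v_0$ gives an isomorphism $H^p(T)\simeq H^p(W)$ for $p<n$, and $H^p(T)=0$ for $p\ge n$.
\end{prop}

\begin{proof}
Let $\Pi$ be the harmonic projection of $W$, and let $K$ be the compact operator from the proof of Lemma \ref{lem:reg}, so that $\exd_WK+K\exd_W=1-\Pi$. Acting in every site, $\Pi$ splits the maximal domain of $\exd_T$ into two subcomplexes.

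Let $K$ also act in every site. It lowers the degree, so it is $O(q^H)$, and hence compact. On the kernel of $\Pi$ we have $x=\exd_TKx+K\exd_Tx$. So this subcomplex is acyclic, and it lies in the minimal domain by Lemma \ref{lem:cut}.

The image of $\Pi$ is a finite sum of scalar complexes. A harmonic element of $W$ of degree $p$ contributes the map
\[
(f_m)_{m\ge0}\mapsto(g_m)_{m\geq1},\qquad g_m=f_{m-1}-f_m.
\]
With $\sigma=n-p$, the squared norms are $\sum q^{2\sigma m}|f_m|^2$ and $\sum q^{2(\sigma-1)m}|g_m|^2$. The kernel consists of the constant sequences if $\sigma\ge1$, and is zero if $\sigma\le0$. A right inverse is given by
\[
f_m=-\sum_{1\le i\le m}g_i\quad(\sigma\ge1),\qquad\qquad f_m=\sum_{i>m}g_i\quad(\sigma\le0).
\]
In orthonormal bases, its non-zero entries have absolute value
\[
q^{\sigma m-(\sigma-1)i}\le q^{\max(m,i)},
\]
so it is Hilbert--Schmidt.

The finitely supported sequences form a core. For $\sigma\le0$, this is because the right inverse preserves them. For $\sigma\ge1$, it sends them to eventually constant sequences, so we need only approximate the constant sequence $1$. The cutoffs $1-\chi$ from the previous proof do this, since their differentials have squared norm at most $1/N$.

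This proves (R1) and the formula for the cohomology. We have also found a compact homotopy from the identity to an operator of finite rank, which gives (R2) by Lemma \ref{lem:reg}.
\end{proof}

\begin{thm}\label{thm:cone}
If $Y$ is regular, then so is its cone $X$. If $Y$ also has the Hodge property, then so does $X$. In this case, $\alpha\mapsto r^{-|\alpha|}\alpha$ is a bijection from the primitive harmonic forms of $Y$ to those of $X$, and
\begin{align}\label{coneformula}
H^p(X)\simeq\begin{cases}H^p(Y),&p<n,\\H^{p-2}(Y),&p\ge n.\end{cases}
\end{align}
\end{thm}

\begin{proof}
By Proposition \ref{prop:nonzero}, it remains to prove regularity in weight zero. Lemma \ref{lem:reg} shows that adding or removing finitely many copies of $\A_0$ does not affect regularity, since their coupling to the other sites is bounded. So $T_0$ is regular, which by Lemma \ref{lem:tel} settles the case $k=0$.

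For general $k$, the shift $E_{ml}\alpha w\mapsto E_{m-k,l}\alpha w$ identifies all but finitely many of the weight zero sites with those of charge zero. It is isometric for the right side of (\ref{norm}). Since $z_m-q^{-m}$ is bounded, it carries $\nabla_X$ to a bounded perturbation of $q^{-k/2}\exd$. Hence $X$ is regular.

In charge zero $\rho=0$, so (\ref{homotopy}) shows that the non-zero weights are acyclic. Thus $H(X)\simeq H(T_0)$. Evaluation at $v_0$ maps the pair $(T,T_0)$ to the pair $(W,\A_0)$, and both quotients equal $\A_0\eta$. Passing to the domains of the closed differentials, we get a map of long exact sequences
\[
\begin{array}{ccccccccc}
H^{p-1}(T)&\to&H^{p-2}(Y)&\to&H^p(X)&\to&H^p(T)&\to&H^{p-1}(Y)\\
\downarrow&&\|&&\downarrow&&\downarrow&&\|\\
H^{p-1}(W)&\to&H^{p-2}(Y)&\xrightarrow{\pm\bi L}&H^p(Y)&\to&H^p(W)&\to&H^{p-1}(Y).
\end{array}
\]
We now apply Proposition \ref{prop:tel}. For $p<n$, the five lemma gives (\ref{coneformula}). For $p>n$, it follows from the top row. For $p=n$, the image of $H^{n-1}(T)$ is the kernel of $L:H^{n-2}(Y)\to H^n(Y)$. This vanishes by hard Lefschetz for $Y$, so (\ref{coneformula}) holds here too.

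Finally, let $\alpha$ be a primitive harmonic form on $Y$, of pure bidegree and of degree $p\le n-1$. The form
\[
\hat\alpha=r^{-p}\alpha=\sum_m\alpha\otimes E_{mm}
\]
is square integrable by (\ref{norm2}), and closed by Lemma \ref{lem:tel}. It is primitive on $X$, by the proof of Theorem \ref{thm:kahler}. So the forms $\kappa_X^j\hat\alpha$, for $0\le j\le n-p$, are closed, and $\star$ permutes them up to scalars. By (R1) we have $\exd^*=-\star\exd\star$, and hence they are harmonic.

As $\alpha$ runs through a basis, these forms are linearly independent. By the Lefschetz decomposition of $\bH(Y)$, their number in each degree is the dimension given in (\ref{coneformula}). They therefore form a basis of $\bH(X)$, which proves the remaining claims.
\end{proof}

\section{Intersection Cohomology and Spectral Triples}

Let $\cC$ be the smallest class of embedded projective varieties which contains the point and the minimally embedded irreducible flag manifolds, and is closed under projective cones, Segre products, and Veronese embeddings. Let $\cC_0$ be the subclass generated by the point alone.

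Fix a construction of $X\in\cC$. Performing the same steps on polarised K\"ahler spaces, with moduli chosen so that the last one is $q$, produces a space $X_q$. It is defined for all $q\in(0,1)$ if $X\in\cC_0$. In general it is defined whenever Proposition \ref{prop:flag} applies to the flag manifolds involved, and so for all $q$ close enough to $1$. The ring $R(X_q)$ has the classical Hilbert series, since this holds for the building blocks and is preserved by each of the three operations.

\begin{thm}\label{thm:main}
Let $X\in\cC$, and let $q$ be as above.
\begin{enumerate}
\item The $L^2$ Stokes theorem $\exd_{\min}=\exd_{\max}$ holds on $X_q$. The operator $D$ is self-adjoint and diagonalisable, and has bounded commutators with $\cO(X_q)$.
\item For every $p$, we have
\[
\dim\bH^p(X_q)=\dim IH^p(X,\bC).
\]
The harmonic forms are sums of harmonic forms of type $(a,a)$, and satisfy Poincar\'e duality, hard Lefschetz, and the Hodge--Riemann relations.
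\item If $X\in\cC_0$, then $D$ has compact resolvent. It defines an even spectral triple over $\cO(X_q)$, of index $\sum_p\dim IH^p(X,\bC)$, and $\bH(X_q)$ is isomorphic to the unreduced $L^2$-cohomology.
\end{enumerate}
\end{thm}

\begin{proof}
For $X\in\cC_0$, Proposition \ref{prop:prod} and Theorem \ref{thm:cone} show inductively that $X_q$ is regular and has the Hodge property.

For a flag manifold, the Peter--Weyl theorem splits $\A$ into orthogonal isotypic \emph{blocks}. Each block is bigraded, is stable under $\nabla$, $L$, and their adjoints, and is finite-dimensional in every charge. Hence each block is regular. It has the Hodge property by the K\"ahler identities of \cite{OB2}.

The blocks of $Y$ determine blocks of its cone, spanned by the $E_{ml}\alpha w$ with $\alpha$ in a fixed block. They likewise determine blocks of products and of Veronese embeddings. The proofs of Proposition \ref{prop:prod} and Theorem \ref{thm:cone} involve no multiplication of forms on $Y$ other than by $\kappa$, once the inner product is given. So they apply block by block. Thus, for every $X\in\cC$, the complex of $X_q$ is an orthogonal sum of regular complexes with the Hodge property. This gives (R1) and diagonalisability. It also shows that the harmonic forms obey the K\"unneth formula and (\ref{coneformula}).

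The harmonic forms of the flag manifolds themselves have the classical Hodge numbers. Indeed, by \cite{OB2}, those of type $(a,b)$ compute the $b$-th cohomology of $(\Omega^{(a,\bullet)},\bar\partial)$. This is the Dolbeault complex of the homogeneous bundle $\Omega^{(a,0)}$, for its unique covariant holomorphic structure \cite{DKOSS}. The simple summands of this bundle have the classical highest weights \cite{HK}. By \cite{Ta}, the Dolbeault cohomology of a simple homogeneous bundle is given by the classical Bott--Borel--Weil rule. In particular, only type $(a,a)$ occurs, and by Theorem \ref{thm:cone} this persists throughout $\cC$.

It remains to see that intersection cohomology obeys the same recursion. It agrees with ordinary cohomology on smooth varieties, is independent of the embedding, and satisfies the K\"unneth formula. Let $X$ be an $n$-dimensional cone over $Y$, and let $X^\circ$ be the complement of the vertex, which is a line bundle over $Y$. By the support conditions \cite{GM}, the group $IH^p(X)$ equals $IH^p(X^\circ)=IH^p(Y)$ for $p<n$, and $IH^p_c(X^\circ)=IH^{p-2}(Y)$ for $p>n$. For $p=n$, it is the image of the Lefschetz map $IH^{n-2}(Y)\to IH^n(Y)$, which is bijective \cite{BBD}. This is (\ref{coneformula}), so part 2 follows.

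Each $b\in\cO(X_q)$ acts boundedly, with adjoint $b^*$. On test forms, $[\exd,b]$ is left multiplication by $\exd b$, which is bounded by (\ref{leib}) and the conditions on the coordinates. Hence $b$ preserves $\Dom\exd$. Applying this to $b^*$ shows that $b$ preserves $\Dom\exd^*$, with $[\exd^*,b]=-[\exd,b^*]^*$. This completes part 1. Part 3 now follows from regularity and Lemma \ref{lem:reg}, for the grading by even and odd forms.
\end{proof}

\begin{eg}
The cone $X$ over $\bC P^1\times\bC P^1$ is the three-dimensional quadric cone, which is also the singular Schubert divisor in the Grassmannian of planes in $\bC^4$. Its even Betti numbers are $1,1,2,1$, and so violate Poincar\'e duality.

Let $\kappa_1,\kappa_2$ be the K\"ahler forms of the two Podle\'s spheres. The primitive harmonic forms of their product are spanned by $1$ and $\kappa_1-\kappa_2$. Hence, for every $q\in(0,1)$, a basis of $\bH(X_q)$ is
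\[
1,\qquad\kappa_X,\quad\omega,\qquad\kappa_X^2,\quad\kappa_X\omega,\qquad\kappa_X^3,\qquad\qquad\text{where }\ \omega=r^{-2}(\kappa_1-\kappa_2).
\]
The form $\omega$ is unbounded at the vertex, but square integrable. It supplies the class missing from ordinary cohomology, and we obtain the intersection Betti numbers $1,2,2,1$.
\end{eg}

\end{document}
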